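\documentclass[11pt, oneside]{amsart}

\usepackage{amsmath, amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{\textsc{Remark}}
\numberwithin{equation}{section}

\title[A short proof of a reverse isoperimetric inequality]{A short proof of the reverse isoperimetric inequality for $\lambda$-convex bodies}
\author{Claude}
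\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Drach and Tatarko proved that among convex bodies in $\R^3$ with curvature at least $\lambda>0$ and prescribed surface area, the least volume belongs to the \emph{lens}, the intersection of two balls of radius $1/\lambda$, and to no other body. We give a short proof of this theorem, including its equality case. The surface area is bounded by the integral of an explicit radial weight over the body, and the problem reduces to two elementary integrals. No polytopes, approximations or deformations are used.

The proof gives a stronger inequality that involves the inscribed ball. One more computation, placed in an appendix, extends the theorem to $\R^n$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Classical and reverse isoperimetric problems}

\begin{center}
\emph{How little volume can a convex surface of prescribed area enclose?}
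\end{center}

With ``much'' in place of ``little'', this is the isoperimetric problem, and the sphere solves it. The reverse question needs an extra hypothesis, because a convex body can be flattened until no volume is left. Ball \cite{Ball} obtained a sharp answer by considering bodies up to affine equivalence; his extremal body is the simplex.

\subsection{Reverse isoperimetric problem under curvature constraints}

Flattening can also be ruled out by a bound on curvature. A convex body is \emph{$\lambda$-convex} if the principal curvatures of its boundary are at least $\lambda>0$, in the weak sense of Definition~\ref{Def:Convex}. A \emph{$\lambda$-convex lens} is a convex body that is the intersection of two, possibly equal, balls of radius $1/\lambda$. We write $|K|$ for volume and $|\partial K|$ for surface area. Borisenko proposed the following answer (see \cite{CDT}, which solves the problem for bodies with curvature bounded above).

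\begin{conjecture}[Borisenko]
For every $n\ge2$, the lens is the only minimizer of volume among $\lambda$-convex bodies in $\R^n$ with a prescribed surface area.
\end{conjecture}

The planar case is due to Borisenko and Drach \cite{BD1}, with a second proof in \cite{FKV}. Drach and Tatarko settled the case $n=3$ in \cite{DT1}, and together with Solanes they carried that argument over to curved three-dimensional space forms \cite{DST}. Recently they proved the conjecture in all dimensions and all space forms \cite{DT2}. Our purpose is to give a simpler proof of the main theorem of \cite{DT1}.

\begin{MainTheorem}[Reverse isoperimetric inequality in $\R^3$, \cite{DT1}]
\label{Thm:A}
Suppose that a $\lambda$-convex body $K\subset\R^3$ and a $\lambda$-convex lens $L\subset\R^3$ have the same surface area. Then $|K|\ge|L|$, and the two volumes agree exactly when $K$ is a $\lambda$-convex lens.
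\end{MainTheorem}

\subsection{A reverse inequality involving the inscribed ball}

An \emph{inscribed ball} of $K$ is a largest ball contained in $K$, and its radius is the \emph{inradius}. We deduce Theorem~\ref{Thm:A} from the following Bonnesen-type inequality, which appears to be new.

\begin{MainTheorem}[Reverse Bonnesen-type inequality in $\R^3$]
\label{Thm:B}
If $B$ is an inscribed ball of a $\lambda$-convex body $K\subset\R^3$, then
\[
|K|-|B|\ \ge\ \frac{\lambda}{8\pi}\,|\partial K|\,\big(|\partial K|-|\partial B|\big).
\]
\end{MainTheorem}

Every lens and every ball of radius at most $1/\lambda$ gives equality. Minimizing the resulting lower bound for $|K|$ over the radius of $B$ gives the volume of the lens.

\subsection{Relation to earlier proofs}

The proof in \cite{DT1} follows the inner parallel bodies of an intersection of finitely many balls. It combines a variation formula for their area with the Gauss--Bonnet theorem and a differential comparison. General bodies are reached by approximation, and equality needs a further argument. None of this is used below.

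The closest earlier work is \cite{DT2}. We share two of its main ideas: the spherical comparison used by Bezdek \cite{Bez} (our Lemma~\ref{Lem:Sections}), and the comparison of $K$ with a lens cut off by a concentric ball (our Proposition~\ref{Prop:Key}). The proof in \cite{DT2} takes the reverse inradius inequality of \cite{DT1} as an input. It treats polytopes in two cases, according to whether all facets touch the inscribed ball, deforms the cut-off lens into a true one, and then approximates general bodies. Our argument is shorter for two reasons.
\begin{enumerate}
\item We bound the area by a volume integral with a decreasing radial weight (Lemma~\ref{Lem:Weight}). This applies directly to every $\lambda$-convex body, so the polytopes, the case distinction and the approximation disappear. The reverse inradius inequality becomes a consequence.
\item In $\R^3$ the weight has an elementary integral over the part of the lens that was cut off. This gives Theorem~\ref{Thm:B} in closed form, and the deformation is replaced by the inequality $(r-a)^2(2r+a)\ge0$.
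\end{enumerate}

The pointwise estimate behind Lemma~\ref{Lem:Weight} is a Euclidean form of the comparison theorem for support functions of Borisenko and Drach \cite{BD2}. Jiang \cite[Section~6]{Jiang} uses the same estimate, integrated radially, for bodies of constant width. We prove all of these ingredients below. We work only in Euclidean space and do not reprove the results of \cite{DT1,DST,DT2} in curved spaces.

\subsection{Structure of the paper}

Section~\ref{Sec:Background} fixes notation and recalls standard facts. Section~\ref{Sec:Proof} proves Theorems~\ref{Thm:A} and~\ref{Thm:B}. Appendix~\ref{App:Rn}, which is not needed for them, extends Theorem~\ref{Thm:A} to $\R^n$.

\section{Some background}
\label{Sec:Background}

Let $B_t\subset\R^n$, $n\ge2$, be the closed ball of radius $t$ about the origin, and let $\Sph^{n-1}=\partial B_1$. For a subset of a hypersurface, $|\cdot|$ denotes area. A convex body is a compact convex set with interior points. Its outer unit normal $\nu$ is unique at almost every boundary point, and the divergence theorem holds on it. Surface area is monotone under inclusion of convex bodies.

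\subsection{$\lambda$-convex bodies}

\begin{definition}[$\lambda$-convex body]
\label{Def:Convex}
A convex body $K\subset\R^n$ is \emph{$\lambda$-convex} if every $p\in\partial K$ lies on the boundary of a ball of radius $1/\lambda$ that contains a neighborhood of $p$ in $\partial K$.
\end{definition}

The only fact about such bodies that we quote is classical; see \cite{Bla,BS} and the account in \cite{Dr}.

\begin{theorem}[Blaschke's Rolling Theorem]
\label{Thm:Bla}
If $K\subset\R^n$ is $\lambda$-convex, then every $p\in\partial K$ lies on the boundary of a ball of radius $1/\lambda$ that contains $K$.
\end{theorem}

After scaling, we assume from now on that $\lambda=1$.

\subsection{Lenses}

For $0<r\le1$, put
\begin{equation}
\label{Eq:Param}
c=1-r,\qquad R=\sqrt{1-c^2},\qquad\text{so that}\qquad R^2=2r-r^2=r+rc.
\end{equation}
The unit balls centered at $\pm ce_n$ intersect in the lens
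\[
L_r=\{x\in\R^n:\ |x|^2+2c|x_n|\le R^2\},\qquad B_r\subseteq L_r\subseteq B_R.
\]
It has inradius $r$ and consists of two caps of the unit ball of height $r$. Every lens is congruent to some $L_r$, and both $|L_r|$ and $|\partial L_r|$ increase strictly with $r$. For $n=3$,
\begin{equation}
\label{Eq:Lens}
|\partial L_r|=4\pi r,\qquad |L_r|=2\pi\Big(r^2-\frac{r^3}{3}\Big).
\end{equation}

\subsection{Inscribed balls and their properties}

\begin{lemma}[Touching balls]
\label{Lem:Touch}
Let $B_r$ be an inscribed ball of a $1$-convex body $K$. There are distinct unit vectors $u_1,\dots,u_m$, whose convex hull contains $0$, such that
\begin{equation}
\label{Eq:Touch}
|x|^2+2c\langle x,u_i\rangle\le R^2\qquad\text{for all }x\in K\text{ and all }i.
\end{equation}
\end{lemma}

\begin{proof}
The set $U=\{u\in\Sph^{n-1}:ru\in\partial K\}$ is compact. If its convex hull misses $0$, there is a vector $v$ with $\langle u,v\rangle<0$ on $U$. On $\Sph^{n-1}$ the support function $H$ of $K$ is at least $r$, with equality only on $U$. So $H-r$ has a positive minimum on the hemisphere $\langle u,v\rangle\ge0$, and $H(u)>r+\delta\langle u,v\rangle$ on all of $\Sph^{n-1}$ for small $\delta>0$. Then $B_r+\delta v$ lies in the interior of $K$, contrary to the maximality of $r$.

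Thus $0$ is a convex combination of some $u_1,\dots,u_m\in U$. The unit ball given by Theorem~\ref{Thm:Bla} at $ru_i$ contains $B_r$ and touches it at that point. Its center is therefore $-cu_i$, which gives \eqref{Eq:Touch}.
\end{proof}

\section{Proof of the reverse isoperimetric inequality in $\R^3$ (Theorems~\ref{Thm:A} and~\ref{Thm:B})}
\label{Sec:Proof}

Let $K$ be a $1$-convex body, translated so that $B_r$ is an inscribed ball. By Theorem~\ref{Thm:Bla}, $r\le1$. If $r=1$, then $K$ is the unit ball and both theorems are trivial. So let $r<1$, and define $c$ and $R$ by \eqref{Eq:Param}. Steps I and II hold in every dimension; we set $n=3$ in Step III.

\subsection{Step I: Surface area as a volume integral}

Define
\[
h(t)=\frac{t^2+R^2}{2},\qquad w(t)=\frac{n-2}{h(t)}+\frac{R^2}{h(t)^2}.
\]
The weight $w$ is positive and decreasing on $[0,\infty)$. We write $\int_E w$ for $\int_E w(|x|)\,dx$.

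\begin{lemma}[Radial weight]
\label{Lem:Weight}
We have $|\partial K|\le\int_K w$ and $|\partial L_r|=\int_{L_r}w$.
\end{lemma}

\begin{proof}
Let $x\in\partial K$ have a unique outer normal $\nu$. By Theorem~\ref{Thm:Bla}, the unit ball centered at $x-\nu$ contains $K$, and hence $B_r$. Therefore $|x-\nu|\le c$. Squaring gives
\[
\langle x,\nu\rangle\ge h(|x|).
\]
On $\partial L_r$ this is an equality, since there $x-\nu=\pm ce_n$. So the vector field $Y(x)=x/h(|x|)$ has normal component at least $1$ on $\partial K$ and exactly $1$ on $\partial L_r$. As $\dv Y=n/h-|x|^2/h^2=w(|x|)$, the divergence theorem proves both assertions.
\end{proof}

\subsection{Step II: Comparison with the lens of the same inradius}

The next lemma is the spherical comparison from \cite[Lemma~13]{Bez}; see also \cite{DT2}.

\begin{lemma}[Spherical sections]
\label{Lem:Sections}
We have $K\subseteq B_R$ and
\[
|K\cap\partial B_t|\le|L_r\cap\partial B_t|\qquad\text{for } r<t<R.
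\]
Consequently $|K|\le|L_r|$, and equality holds only if $K$ is congruent to $L_r$.
\end{lemma}

\begin{proof}
Take $u_1,\dots,u_m$ from Lemma~\ref{Lem:Touch}. Every $x$ has $\langle x,u_i\rangle\ge0$ for some $i$, so \eqref{Eq:Touch} gives $K\subseteq B_R$.

Fix $t\in(r,R)$ and define $\alpha\in(0,\pi/2)$ by $\cos\alpha=(R^2-t^2)/(2ct)$. By \eqref{Eq:Touch}, the set $t^{-1}K\cap\Sph^{n-1}$ avoids the open caps of angular radius $\alpha$ about $u_1,\dots,u_m$. The set $t^{-1}L_r\cap\Sph^{n-1}$ is the complement of two antipodal caps of this radius. Those two caps cover the fraction
\[
p=\frac{I(\alpha)}{I(\pi/2)}\quad\text{of the sphere, where}\quad I(\beta)=\int_0^\beta\sin^{n-2}\varphi\,d\varphi.
\]
It suffices to show that the $m$ caps cover at least the same fraction.

The cells $C_i=\{\theta\in\Sph^{n-1}:\langle\theta,u_i\rangle\ge\langle\theta,u_j\rangle\text{ for all }j\}$ tile the sphere. Each $C_i$ is spherically convex, has $u_i$ as an interior point, and lies in the hemisphere $\langle\theta,u_i\rangle\ge0$. In polar coordinates about $u_i$, it is thus a union of radial arcs of lengths $\beta\in(0,\pi/2]$. For each such arc,
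\[
I\big(\min\{\alpha,\beta\}\big)\ge p\,I(\beta),\qquad\text{with equality only for }\beta=\pi/2.
\]
Integrating over the arcs shows that the cap about $u_i$ covers at least the fraction $p$ of $C_i$. Summing over $i$ proves the inequality for sections, and integrating in $t$ gives $|K|\le|L_r|$.

If $|K|=|L_r|$, then the sections have equal areas for some $t\in(r,R)$. In that case each cell has the area of a hemisphere, so $m=2$ and $u_2=-u_1$. By \eqref{Eq:Touch}, $K$ lies in a rotated copy of $L_r$. Having the same volume, it equals that copy.
\end{proof}

Since $|B_r|\le|K|\le|L_r|$, we can choose $s\in[r,R]$ with
\begin{equation}
\label{Eq:s}
|L_r\cap B_s|=|K|.
\end{equation}
The following estimate corresponds to the Key Comparison of \cite{DT2}. In the present form it is an instance of the bathtub principle.

\begin{proposition}[Cutting off the lens]
\label{Prop:Key}
With $s$ as in \eqref{Eq:s},
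\[
|\partial K|\le\int_{L_r\cap B_s}w=|\partial L_r|-\int_{L_r\setminus B_s}w.
\]
\end{proposition}

\begin{proof}
The radial function $w-w(s)$ is nonnegative in $B_s$ and negative outside it. Both $K$ and $L_r$ contain $B_r$, so Lemma~\ref{Lem:Sections} gives
\[
\int_K\big(w-w(s)\big)\le\int_{K\cap B_s}\big(w-w(s)\big)\le\int_{L_r\cap B_s}\big(w-w(s)\big).
\]
The terms with $w(s)$ at the two ends cancel by \eqref{Eq:s}. Now apply Lemma~\ref{Lem:Weight}.
\end{proof}

\begin{remark}
In particular $|\partial K|\le|\partial L_r|$, and equality forces $s=R$, so that $K$ is a lens by Lemma~\ref{Lem:Sections}. This is the reverse inradius inequality of \cite{DT1} in $\R^n$.
\end{remark}

\subsection{Step III: The computation in $\R^3$}

\begin{proof}[Proof of Theorem~\ref{Thm:B}]
As $t$ runs over $[r,R]$, the variable $h=h(t)$ runs over $[r,R^2]$, and $dh=t\,dt$. The section $L_r\cap\partial B_t$ is the zone $|x_3|\le(R^2-h)/c$, whose area is $4\pi t(R^2-h)/c$ by Archimedes' formula. Also $w=(R^2+h)/h^2$. Putting $y=R^2-h(s)\in[0,rc]$, we get
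\begin{align*}
|L_r\setminus B_s|&=\frac{4\pi}{c}\int_{R^2-y}^{R^2}(R^2-h)\,dh=\frac{2\pi y^2}{c},\\
\int_{L_r\setminus B_s}w&=\frac{4\pi}{c}\int_{R^2-y}^{R^2}\frac{R^4-h^2}{h^2}\,dh=\frac{4\pi y^2}{c\,(R^2-y)}.
\end{align*}
Write $|L_r|-|K|=2\pi D$ and $|\partial L_r|-|\partial K|=4\pi\eps$. Then \eqref{Eq:s} and Proposition~\ref{Prop:Key} say that
\[
D=\frac{y^2}{c}\qquad\text{and}\qquad D\le\eps\,(R^2-y).
\]
Here $\eps\ge0$, and $\eps\le rc$ because $|\partial K|\ge|\partial B_r|=4\pi r^2$. It follows that
\[
D\le\eps\,(R^2-\eps).
\]
Indeed, this is immediate if $y\ge\eps$. If $y<\eps$, then $D=y\cdot(y/c)\le\eps r\le\eps(R^2-\eps)$, since $R^2=r+rc$.

Now let $|\partial K|=4\pi a$. By \eqref{Eq:Lens}, $\eps=r-a$ and
\begin{equation}
\label{Eq:Main}
\frac{|K|}{2\pi}\ \ge\ r^2-\frac{r^3}{3}-\eps\,(2r-r^2-\eps)\ =\ \frac{2r^3}{3}+a\,(a-r^2).
\end{equation}
Multiplied by $2\pi$, this is Theorem~\ref{Thm:B}.
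\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:A}]
A lens $L$ with $|\partial L|=|\partial K|=4\pi a$ is congruent to $L_a$. By \eqref{Eq:Lens} and \eqref{Eq:Main},
\[
|K|-|L|\ \ge\ \frac{2\pi}{3}\big(2r^3-3r^2a+a^3\big)\ =\ \frac{2\pi}{3}\,(r-a)^2(2r+a)\ \ge\ 0.
\]
If $|K|=|L|$, then $a=r$, so $|K|=|L_r|$ and $K$ is a lens by Lemma~\ref{Lem:Sections}. Conversely, two lenses of the same surface area are congruent.
\end{proof}

\appendix

\section{Reverse isoperimetric inequality in $\R^n$, revisited}
\label{App:Rn}

Only Step III used the dimension. For general $n$ it can be replaced by a deformation of the cut-off lens, as in \cite{DT2}. We keep the volume fixed during the deformation, whereas \cite{DT2} fixes the area.

\begin{theorem}[\cite{DT2}]
Theorem~\ref{Thm:A} holds in $\R^n$ for every $n\ge2$.
\end{theorem}

\begin{proof}
Let $K$ be a $1$-convex body that is not a lens. The area and the volume of $L_r$ both increase strictly with $r$. So it suffices to show that the lens of volume $|K|$ has area greater than $|\partial K|$.

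We let $c\in(0,1)$ vary, with $r$, $R$, $h$ and $w$ depending on it as before. For $r\le s\le R$, define the continuous functions
\[
V(c,s)=|L_r\cap B_s|,\qquad A(c,s)=\int_{L_r\cap B_s}w.
\]
Suppose $r<s<R$, and put
\[
z=\frac{R^2-s^2}{2c},\qquad q^2=s^2-z^2=1-(c+z)^2,\qquad h=h(s)=s^2+cz.
\]
The boundary of $L_r\cap B_s$ consists of two unit caps with base radius $q>0$ and the zone $|x_n|\le z$ of $\partial B_s$. Let $Z$ be the area of this zone and $\kappa$ the volume of the unit ball in $\R^{n-1}$. The field $Y$ has normal component $1$ on the caps and $s/h$ on the zone, so
\[
A=2(n-1)\kappa\int_{c+z}^1(1-\tau^2)^{\frac{n-3}{2}}d\tau+\frac{sZ}{h},
\qquad
Z=2(n-1)\kappa s\int_0^z(s^2-\tau^2)^{\frac{n-3}{2}}d\tau.
\]
From the definitions, $\partial_sV=Z$ and $\partial_sA=w(s)Z$. As $c$ grows, the caps move toward each other at unit speed, so $\partial_cV=-2\kappa q^{n-1}$. Finally, $\partial_cz=-(c+z)/c$ and $\partial_ch=-c$ give
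\[
\partial_cA=2(n-1)\kappa q^{n-3}\,\frac{zh-s^2(c+z)}{ch}+\frac{csZ}{h^2}
=-\frac{2(n-1)\kappa q^{n-1}}{h}+\frac{csZ}{h^2}.
\]
Along a level curve $s=s(c)$ of $V$ we have $s'=2\kappa q^{n-1}/Z$. Since $w(s)-(n-1)/h=(R^2-h)/h^2$, the derivative of $A$ along this curve is
\begin{equation}
\label{Eq:Mono}
\partial_cA+s'\,\partial_sA=\frac{csZ+2\kappa q^{n-1}(R^2-h)}{h^2}>0.
\end{equation}

Let $1-c_0$ be the inradius of $K$. By Lemma~\ref{Lem:Sections}, $|K|=|L_{1-c_1}|$ for some $c_1\in(c_0,1)$. For $c\in[c_0,c_1]$ we have $|B_r|\le|K|\le|L_r|$, with strict inequalities when $c_0<c<c_1$. Hence $V(c,s)=|K|$ has a unique solution $s(c)\in[r,R]$. It is continuous on $[c_0,c_1]$, and on $(c_0,c_1)$ it is differentiable and satisfies $r<s(c)<R$. By Proposition~\ref{Prop:Key}, \eqref{Eq:Mono} and Lemma~\ref{Lem:Weight},
\[
|\partial K|\le A\big(c_0,s(c_0)\big)<A\big(c_1,s(c_1)\big)=|\partial L_{1-c_1}|.\qedhere
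\]
\end{proof}

\end{document}
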